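# Co-existentially closed continua: a characterization, a model companion, and the exact range of K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nondegenerate continuum is co-existentially closed if and only if it is hereditarily indecomposable, its monotone images have dimension at most one, and its finite coverings are trivial. We deduce that the theory of continua has a model companion, the theory of the pseudo-arc. We also determine the K-theory of co-existentially closed continua exactly: $K_0=\mathbb Z$, and the groups occurring as $K_1$ are all the rational vector spaces.

## 1. Introduction

A *compactum* is a compact Hausdorff space, and a *continuum* is a connected compactum. A continuum is *hereditarily indecomposable* (HI) if any two intersecting subcontinua are nested. Let $T_{\rm conn}$ be the continuous first-order theory of the C\*-algebras $C(X)$ with $X$ a continuum. A continuum $X$ is *co-existentially closed* if $C(X)$ is an existentially closed model of $T_{\rm conn}$. We write $\mathbb P$ for the pseudo-arc and $\mathbb T$ for the circle.

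### Previous results

* Bankston proved that co-existentially closed continua are one-dimensional and HI [Ba1, Ba2]. He asked whether they form an axiomatizable class, that is, whether $T_{\rm conn}$ has a model companion.
* Eagle, Goldbring and Vignati [EGV] proved that $\mathbb P$ is co-existentially closed. They showed that $T_{\rm conn}$ has a model companion if and only if $\operatorname{Th}(C(\mathbb P))$ is model complete, in which case this theory is the companion.
* The main theorem of Eagle and Lau [EL] says that if $X$ is co-existentially closed, then $K_0(C(X))=\mathbb Z$ and $K_1(C(X))\cong\check H^1(X)$ is torsion-free and divisible, and that the rank can be arbitrarily large. They also proved that monic polynomials over $C(X)$ have approximate roots, that planar examples do not separate the plane, and that no non-universal pseudo-solenoid is an example.
* Lau and Marin-Marquez [LM] characterized the one-dimensional continua over which monic polynomials have approximate roots. They showed that the universal pseudo-solenoid satisfies this necessary condition.

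To my knowledge, $\mathbb P$ was the only explicit example, no nonzero finite rank of $K_1$ was known to occur, and Bankston's question was open.

### New results

**Theorem A.** *Up to isomorphism, the pairs $(K_0(C(X)),K_1(C(X)))$ with $X$ a co-existentially closed continuum are exactly the pairs $(\mathbb Z,\mathbb Q^{(\kappa)})$, where $\kappa\ge0$ is a finite or infinite cardinal. Each is realized in the least possible weight, $\max(\kappa,\aleph_0)$.*

The infinite ranks follow quickly from [EL]. The finite ranks use our main result, which characterizes the spaces themselves. A surjection of compacta is *monotone* if its fibres are connected. Consider two conditions on a compactum $X$.

* **(M)** Every monotone image of $X$, including $X$ itself, has covering dimension at most $1$.
* **(F)** Every finite covering of $X$ is trivial.

**Theorem B.** *For a nondegenerate continuum $X$, not necessarily metrizable, the following are equivalent.*

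1. *$X$ is co-existentially closed.*
2. *$X$ is HI and satisfies (M) and (F).*
3. *$X$ is HI and $C(X)$ satisfies every $\forall\exists$-sentence true in $C[0,1]$.*
4. *$C(X)$ is elementarily equivalent to $C(\mathbb P)$.*

*In particular, $\operatorname{Th}(C(\mathbb P))$ is the model companion of $T_{\rm conn}$.*

**Corollary C.**

* (a) *Every nondegenerate metrizable HI tree-like continuum is co-existentially closed. So is the universal pseudo-solenoid.*
* (b) *A nondegenerate plane continuum is co-existentially closed if and only if it is HI and does not separate the plane.*
* (c) *There is a co-existentially closed continuum $X$ such that every nonconstant monic polynomial over $C(X)$ has an exact root.*
* (d) *Every nondegenerate HI continuous image of $\mathbb P$ is homeomorphic to $\mathbb P$.*

Parts (a)–(c) answer the three numbered problems and the numbered question of [EL]. For example, (b) applies to Ingram's plane continua [In], which are not pseudo-arcs. For (d), compare the questions at the end of [HO].

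Condition (M) cannot be weakened to $\dim X=1$:

**Proposition D.** *There is a metrizable one-dimensional HI continuum that satisfies (F) but is not co-existentially closed.*

The core of the paper is Theorem 3.1, on approximating continua by graphs of functions. Its statement is in the spirit of Hoehn and Oversteegen's theorem on maps into neighbourhoods of separators [HO]. Lemma 3.2 is a variant of the folding property of Krasinkiewicz and Minc [KM], and Proposition 3.6 uses the property of Kelley [Ke].

## 2. Preliminaries

Maps are continuous, and subcontinua may be points. We use the following classical facts.

**(T1)** If no subcontinuum of a compactum meets both of the closed sets $A$ and $B$, then some clopen set contains $A$ and misses $B$.

**(T2)** A compactum $Z$ has $\dim Z\le1$ if and only if every map from a closed subset to $\mathbb T$ extends to $Z$. This is also equivalent to the nowhere-zero functions being dense in $C(Z)$. If such a $Z$ is metrizable, every closed set has arbitrarily small open neighbourhoods whose boundaries have dimension at most $0$.

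**(T3)** If $f$ maps a metrizable continuum onto an HI continuum $X$, then $f$ is *confluent*: for each subcontinuum $K\subseteq X$, every component of $f^{-1}(K)$ maps onto $K$ [Co].

**(T4)** Let $X$ be a metric HI continuum. Its proper subcontinua are nowhere dense. The space of its subcontinua is compact in the Hausdorff metric and carries a *Whitney map* $\mu$, a continuous function that vanishes on points and is strictly increasing under inclusion. For $0\le\tau\le\mu(X)$, each $x$ lies in a unique subcontinuum $q_\tau(x)$ with $\mu(q_\tau(x))=\tau$. The map $q_\tau:X\to\mu^{-1}(\tau)$ is continuous, and its fibre over $K$ is $K$, so it is monotone [Ke].

### Finite coverings

A finite covering has a constant number $m\geq 1$ of sheets. To prove (F) it suffices to show that every finite covering has a section, since the image of a section is clopen and can be removed.

An $m$-sheeted covering $E$ of a compactum $X$ embeds over $X$ in some $X\times\mathbb R^N$ with $N\ge2$. To see this, multiply the sheet numbers in finitely many trivializations by a partition of unity. Let $B_{m,N}$ be the connected manifold of $m$-element subsets of $\mathbb R^N$. Then $E$ is the pullback of the covering $\{(S,v):v\in S\}\to B_{m,N}$ along the *classifying map* $x\mapsto E_x$.

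**Lemma 2.1.**

* (a) *If a metrizable compactum of dimension at most $1$ satisfies (F), so do its closed subsets.*
* (b) *A finite covering of the limit of an inverse sequence of compacta and surjections is pulled back from some stage.*
* (c) *A metrizable compactum has only countably many finite coverings up to isomorphism.*

*Proof.* By Kuratowski's extension theorem, a map from a closed subset of a metrizable compactum of dimension at most $1$ into a connected manifold extends to the whole compactum. Applying this to a classifying map gives (a).

A sufficiently small perturbation of a classifying map gives an isomorphic covering, by matching nearest points. A map from the inverse limit into a manifold is a uniform limit of maps factoring through finite stages, which gives (b). Separability of the space of maps into $B_{m,N}$ gives (c). ∎

### Existential embeddings

An embedding is *existential* if it preserves the values of existential formulas.

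**Lemma 2.2.**

* (a) *Suppose a surjection $f:Y\to X$ of compacta induces an existential embedding $C(X)\subseteq C(Y)$. For each map $b:Y\to\mathbb R^n$, every open set $W\subseteq X\times\mathbb R^n$ containing $(f,b)(Y)$ contains the graph of a map $X\to\mathbb R^n$.*
* (b) *Let $X$ be a metric continuum. Suppose that, for all $n$, every continuum in $X\times\mathbb R^n$ projecting onto $X$ is a Hausdorff limit of graphs of maps $X\to\mathbb R^n$. Then $X$ is co-existentially closed.*

*Proof.* (a) Take a closed polydisc $\Delta\subseteq\mathbb C^n$ centred at $0$ and containing $b(Y)$. Choose a map $\Phi:X\times\Delta\to[0,1]$ that is $0$ on $(f,b)(Y)$ and is $1$ at each $(x,v)$ with $(x,\operatorname{Re}v)\notin W$. By Stone–Weierstrass there is a \*-polynomial $p$ in $v$, with coefficients in $C(X)$, such that $\|p-\Phi\|<1/4$.

Then $\|p(b)\|<1/4$ in $C(Y)$. Hence $\|p(s)\|<1/4$ for some map $s:X\to\Delta$. The graph of $\operatorname{Re}s$ lies in $W$.

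(b) Let $f:Y\to X$ be a surjection from a continuum. View a tuple in $C(Y)$ with given norm bounds as a map $b:Y\to\Delta$. Choose maps $s_j$ whose graphs converge to $(f,b)(Y)$. After composing with the nearest-point retraction onto $\Delta$, we may assume that they take values in $\Delta$.

For every \*-polynomial $p$ over $C(X)$ we have $\|p(s_j)\|\to\|p(b)\|$. A quantifier-free formula is a continuous function of finitely many such norms. So its infimum in $C(X)$ is at most, and hence equal to, its infimum in $C(Y)$. ∎

## 3. Approximation by graphs

**Theorem 3.1.** *Let $X$ be a nondegenerate metric HI continuum satisfying (M) and (F). Every continuum $Y\subseteq X\times\mathbb R^n$ projecting onto $X$ is a Hausdorff limit of graphs of maps $X\to\mathbb R^n$.*

The idea is to consider a smallest subcontinuum $L$ over which approximate sections of $Y$ are lacking. Over large proper subcontinua of $L$, suitable classes of approximate sections form a finite covering. Condition (F) lets us choose classes coherently, and (M) lets us glue their representatives.

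Give $X\times\mathbb R^n$ the maximum of the two metrics. Fix $\varepsilon>0$, let $W$ be the open $\varepsilon$-neighbourhood of $Y$, and let $f:Y\to X$ be the projection. In this section a *function* is a map $X\to\mathbb R^n$. For functions $s,t$ define the open sets
$$D(s)=\{x:(x,s(x))\in W\},\qquad U(s,t)=\{x:\{x\}\times[s(x),t(x)]\subseteq W\},$$
where $[\cdot,\cdot]$ denotes a line segment.

Let $K$ be a subcontinuum of $X$. Call $s$ *admissible on $K$* if $K\subseteq D(s)$. Write $s\sim_Kt$ if there is a chain $s=s_0,\dots,s_k=t$ of functions admissible on $K$ such that $K$ meets each $U(s_{j-1},s_j)$. This is an equivalence relation on the functions admissible on $K$, and the class $[s]_K$ depends only on $s|_K$. Since the sets $D$ and $U$ are open, we have:

**(O)** A chain witnessing $s\sim_Kt$ also witnesses $s\sim_{K'}t$ for all subcontinua $K'$ sufficiently near $K$.

### Switching, extending and gluing

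**Lemma 3.2.** *Let $s,t$ be functions. Let $A\subseteq D(s)$ be a closed subset of $X$ that is a union of continua, each meeting $U(s,t)$. Let $V\supseteq A$ be open. Then there is a function $r$ such that*
$$r=s\text{ on }A,\qquad r=t\text{ off }V,\qquad D(r)\supseteq D(t),\qquad U(r,t)\supseteq U(s,t).$$

*Proof.* Put $U=U(s,t)$, and shrink $V$ so that $V\subseteq D(s)$. Suppose a continuum $C\subseteq X\setminus U$ meets $A$. Then it meets a continuum $K\subseteq A$ that meets $U$. Since $K\not\subseteq C$ and $X$ is HI, we get $C\subseteq K\subseteq V$.

By (T1), $X\setminus U$ is therefore the union of disjoint closed sets $P,Q$ with $A\setminus U\subseteq P\subseteq V$. The closed sets $A\cup P$ and $(X\setminus V)\cup Q$ are disjoint. Choose a map $\lambda:X\to[0,1]$ equal to $1$ on the first and $0$ on the second, and put $r=\lambda s+(1-\lambda)t$.

On $U$, the segment $[r(x),t(x)]$ lies in $[s(x),t(x)]$. On $P\subseteq D(s)$ we have $r=s$, and on $Q$ we have $r=t$. All the assertions follow. ∎

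**Lemma 3.3.** *Let $K\subseteq L$ be subcontinua. If $t$ is admissible on $L$ and $s\sim_Kt$, then there is a function $r\sim_Lt$ with $r=s$ on $K$. In particular, if $s$ is also admissible on $L$, then $s\sim_Lt$.*

*Proof.* Take a chain $t=s_0,\dots,s_k=s$ for $K$, and put $r_0=t$. Suppose $r_{j-1}$ is admissible on $L$ and equals $s_{j-1}$ on $K$. Then $K$ meets $U(s_j,r_{j-1})$. Lemma 3.2, with $A=K$ and $V=X$, gives $r_j\sim_Lr_{j-1}$ with $r_j=s_j$ on $K$. Take $r=r_k$. The last assertion holds because $K\subseteq U(r,s)$. ∎

**Lemma 3.4.** *Let $L$ be a subcontinuum, let $0\le\tau\le\mu(L)$, and put $Z=q_\tau(L)$. Suppose a $\sim_K$-class $\sigma(K)$ is given for each $K\in Z$. For a function $s$ put*
$$Z(s)=\{K\in Z:s\in\sigma(K)\}.$$
*If the interiors of the sets $Z(s)$ cover $Z$, then $Z(r)=Z$ for some function $r$.*

*Proof.* The hypothesis and (O) imply that every $Z(s)$ is open in $Z$. By (M) and (T4), $\dim Z\le1$. For $S\subseteq Z$ write $S^*=q_\tau^{-1}(S)\subseteq L$.

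Finitely many sets $Z(s)$ cover $Z$. By induction on their number, it suffices to prove that every closed set $H\subseteq Z(r)\cup Z(s)$ lies in $Z(\tilde r)$ for a single function $\tilde r$.

*Local step.* By (O), each point of $Z(r)\cap Z(s)$ has an open neighbourhood $O\subseteq Z(r)\cap Z(s)$ on which a single chain $r=t_0,\dots,t_k=s$ works. Let $S\subseteq V\subseteq O$, with $S$ closed and $V$ open in $Z$. We claim that there is a function $r'$ with
$$r'=s\text{ on }S^*,\qquad r'=r\text{ on }(Z\setminus V)^*,\qquad V\subseteq Z(r').\tag{1}$$

Choose open sets $V_0=V,V_1,\dots,V_k$ with $\overline{V_j}\subseteq V_{j-1}$ and $S\subseteq V_k$. Every continuum $K\in\overline{V_j}$ lies in $D(t_j)$ and meets $U(t_j,t_{j-1})$. So Lemma 3.2 gives a function $r_j$ equal to $t_j$ on $(\overline{V_j})^*$ and to $t_{j-1}$ on $(Z\setminus V_{j-1})^*$. It also gives $r_j\sim_Kt_{j-1}$ for all $K\in O$, so $O\subseteq Z(r_j)$. Put
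$$r'=t_0+\sum_{j=1}^k(r_j-t_{j-1}).$$
This equals $t_0$ on $(Z\setminus V_0)^*$, equals $r_j$ on $(V_{j-1}\setminus V_j)^*$, and equals $t_k$ on $V_k^*$. This proves (1).

*Global step.* By (T2), choose an open $G\subseteq Z$ with
$$H\setminus Z(r)\subseteq G\subseteq\overline G\subseteq Z(s),\qquad\dim\partial G\le0.$$
The compact set $S=H\cap\partial G$ lies in $Z(r)\cap Z(s)$ and has dimension at most $0$. Partition it into finitely many closed sets $S_i$, each contained in a neighbourhood $O_i$ as in the local step. Choose pairwise disjoint open sets $V^i$ with $S_i\subseteq V^i\subseteq O_i$, and let $r_i'$ satisfy (1) for $S_i$ and $V^i$.

The function $r''=r+\sum_i(r_i'-r)$ equals $s$ on $S^*$, and $Z(r'')\supseteq Z(r)\supseteq H\setminus G$. Define $\tilde r$ to be $s$ on $(H\cap\overline G)^*$ and $r''$ on $(H\setminus G)^*$. These closed sets intersect in $S^*$, where the definitions agree. Extend $\tilde r$ to $X$ by Tietze's theorem. Then $H\subseteq Z(\tilde r)$. ∎

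### Counting classes

A function $s$ *catches* a point $(x,v)\in Y$ if $|s(x)-v|<\varepsilon$. A subcontinuum $K\subseteq X$ is *good* if every point of $f^{-1}(K)$ is caught by a function admissible on $K$. Points are good, and so are subcontinua of good continua.

Let $K$ be good. If $s$ and $t$ are admissible on $K$ and both catch $(x,v)\in f^{-1}(K)$, then $x\in U(s,t)$, so $s\sim_Kt$. For $y\in f^{-1}(K)$ we may therefore define $c_K(y)=[s]_K$, where $s$ is any function that is admissible on $K$ and catches $y$.

Catching is an open condition on $y$, so $c_K$ is locally constant. Its image $E(K)$ is thus finite and nonempty. Put $\nu(K)=|E(K)|$.

**Lemma 3.5.**

* (a) *Let $K$ be good, with $E(K)=\{[s_1]_K,\dots,[s_m]_K\}$. Then every $K'$ sufficiently near $K$ is good, the $s_i$ are admissible on $K'$, and $E(K')\subseteq\{[s_1]_{K'},\dots,[s_m]_{K'}\}$. In particular, $\nu(K')\le\nu(K)$.*
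* (b) *If $K\subseteq L$ and $L$ is good, then $\nu(L)\le\nu(K)$.*

*Proof.* (a) Choose finitely many functions $t_j$, admissible on $K$, that together catch all of $f^{-1}(K)$ and each catch at least one of its points. Each $t_j$ is $\sim_K$-equivalent to some $s_i$. For $K'$ near $K$, these equivalences persist by (O), and the $t_j$ catch all of $f^{-1}(K')$ by compactness of $Y$.

(b) By Lemma 3.3, the rule $c_K(y)\mapsto c_L(y)$, for $y\in f^{-1}(K)$, is a well-defined map $E(K)\to E(L)$. By (T3), every component of $f^{-1}(L)$ meets $f^{-1}(K)$. Since $c_L$ is constant on components, the map is onto. ∎

**Proposition 3.6.** *$X$ is good.*

*Proof.* Suppose not. By Lemma 3.5(a), the subcontinua that are not good form a nonempty compact set. Let $L$ minimize $\mu$ on this set. Then $L$ is nondegenerate and all its proper subcontinua are good. Let $m$ be the least value of $\nu$ on proper subcontinua of $L$, attained at $K_0$.

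*Step 1: there is $\tau<\mu(L)$ such that $\nu=m$ throughout $Z=q_\tau(L)$.*

Otherwise there are proper subcontinua $K_j\subseteq L$, $j\geq1$, with $\mu(K_j)\to\mu(L)$ and $\nu(K_j)>m$. Necessarily $K_j\to L$. Choose $x_j\in K_j$ converging to a point of $K_0$, and put $K_j'=q_{\mu(K_0)}(x_j)$. Then $K_j'\to K_0$ by (T4), and $K_j'\subseteq K_j$ for large $j$ because $X$ is HI. For large $j$, Lemma 3.5 gives
$$\nu(K_j)\le\nu(K_j')\le\nu(K_0)=m,$$
a contradiction.

*Step 2: the set $\mathcal E=\{(K,e):K\in Z,\ e\in E(K)\}$ is an $m$-sheeted covering of $Z$.*

Given $K\in Z$, choose representatives $s_1,\dots,s_m$ of $E(K)$. By Lemma 3.5(a) and Step 1, for $K'\in Z$ near $K$ the classes $[s_i]_{K'}$ are distinct and make up $E(K')$. These enumerations are local trivializations. Their transition permutations are locally constant by (O), so they define a covering.

*Step 3: $L$ is good.*

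Let $y\in f^{-1}(L)$ and $K_y=q_\tau(f(y))$. By Lemma 2.1(a), the pullback of $\mathcal E$ to $L$ is trivial. So $q_\tau|_L$ lifts to a map $L\to\mathcal E$ sending $f(y)$ to $(K_y,c_{K_y}(y))$. The lift is constant on the connected fibres of $q_\tau$. It therefore descends to a continuous section $K\mapsto(K,\sigma(K))$ of $\mathcal E$, with $\sigma(K_y)=c_{K_y}(y)$.

Locally $\sigma$ is represented by a single function. Lemma 3.4 gives a function $r$ with $r\in\sigma(K)$ for all $K\in Z$. In particular, $r$ is admissible on $L$.

Let $s$ be admissible on $K_y$ and catch $y$. Then $s\sim_{K_y}r$. By Lemma 3.3, some function admissible on $L$ agrees with $s$ on $K_y$, and so catches $y$. Thus $L$ is good, a contradiction. ∎

### Proof of Theorem 3.1

Let $G_1,\dots,G_l$ be the open $\varepsilon$-balls about the points of a finite $\varepsilon$-dense subset of $Y$. Call two functions $s,t$ *adjacent* if $U(s,t)\ne\emptyset$.

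Since $X$ is good and $Y$ is connected, $c_X$ is constant. Hence there is a finite family $\mathcal S$ of functions admissible on $X$ that is connected under adjacency and whose graphs together meet every $G_i$. Choose $\mathcal S$ of least size. We claim that it has one element.

Otherwise, take distinct adjacent $s,t\in\mathcal S$. For $u\in\mathcal S\setminus\{s,t\}$, a function is adjacent to $u$ exactly when its graph meets the open set
$$G_u=\{(x,v):\{x\}\times[v,u(x)]\subseteq W\}.$$
Let $\mathcal G$ be the finite collection of all the sets $G_i$ and $G_u$.

By (T4), there are proper subcontinua arbitrarily near $X$. Choose one, $A$, that meets $U(s,t)$ and every nonempty set $\{x:(x,s(x))\in G\}$ with $G\in\mathcal G$. Since $A$ is nowhere dense, some finite $T\subseteq X\setminus A$ meets every nonempty set $\{x:(x,t(x))\in G\}$ with $G\in\mathcal G$.

Lemma 3.2 gives a function $r$, admissible on $X$, that equals $s$ on $A$ and $t$ on $T$. Its graph meets every $G\in\mathcal G$ met by the graph of $s$ or of $t$. Replacing $s,t$ by $r$ contradicts minimality.

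So a single graph lies in $W$ and meets every $G_i$. Its Hausdorff distance from $Y$ is at most $2\varepsilon$. ∎

## 4. Proof of Theorem B

We first express (M) in terms of functions on $X$. A *phase* for $a\in C(X)$ is an element $u\in C(X)$ such that:

* $|u|>1/2$ everywhere;
* $\operatorname{Re}(\bar au)>0$ wherever $|a|\ge3$;
* $\operatorname{diam}u(K)<1/2$ for every subcontinuum $K$ on which $a$ is constant.

**Lemma 4.1.** *A compactum $X$ satisfies (M) if and only if every $a\in C(X)$ has a phase.*

*Proof.* Assume (M). Take the monotone–light factorization $a=a'\circ q$, where $q:X\to Z$ collapses the components of the fibres of $a$. By (T2), the map $a'/|a'|$ on $\{|a'|\ge3\}$ extends to $u':Z\to\mathbb T$. Then $u'\circ q$ is a phase.

Conversely, let $q:X\to Z$ be monotone, let $A\subseteq Z$ be closed, and let $g:A\to\mathbb T$ be a map. Extend $3g$ to $a'\in C(Z)$, and take a phase $u$ for $a'\circ q$. For $z\in Z$ put
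$$V_z=\{v\in\mathbb C:\operatorname{Re}(\bar v\,u(x))>0\text{ for all }x\in q^{-1}(z)\}.$$
This set is convex and omits $0$. It contains $u(x)$ for each $x\in q^{-1}(z)$, by the first and third properties of a phase. It contains $a'(z)$ when $z\in A$. Moreover, $\{(z,v):v\in V_z\}$ is open, by compactness.

Use $a'$ near $A$ and suitable constants on open sets missing $A$. A partition of unity then gives a map $v$ with $v(z)\in V_z$ for all $z$ and $v=a'$ on $A$. Now $v/|v|$ extends $g$, so $\dim Z\le1$. ∎

**Lemma 4.2.** *If $f:Y\to X$ induces an existential embedding and $Y$ satisfies (M) and (F), then so does $X$.*

*Proof.* (F). Let $E\subseteq X\times\mathbb R^N$ be a finite covering. Its pullback to $Y$ has a section, so $(f,b)(Y)\subseteq E$ for some map $b$. Choose $\eta>0$ such that distinct points of any fibre $E_x$ are more than $2\eta$ apart. Lemma 2.2(a) gives a map $s$ with $\operatorname{dist}(s(x),E_x)<\eta$ for all $x$. The point of $E_x$ nearest to $s(x)$ defines a continuous section.

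(M). Let $a\in C(X)$, and let $u$ be a phase for $a\circ f$. Fix $z\in a(X)$. Every component of $(af)^{-1}(z)$ has $u$-image of diameter less than $1/2$. Components of a compactum are intersections of clopen sets, so this fibre has a finite partition into closed sets $P_1,P_2,\dots$ with $\operatorname{diam}u(P_i)<1/2$.

Choose open sets $N_i\supseteq u(P_i)$ of diameter less than $1/2$, and a map $e_z:Y\to\mathbb R$ equal to $i$ on $P_i$. Put
$$O_z=\bigcup_iN_i\times(i-\tfrac13,i+\tfrac13).$$
By compactness, $(u,e_z)$ maps $(af)^{-1}(\Delta_z)$ into $O_z$ for some closed disc $\Delta_z$ about $z$. Finitely many of these discs, say $\Delta_{z_1},\dots,\Delta_{z_k}$, cover $a(X)$.

Consider the set of $(x,v,t_1,\dots,t_k)\in X\times\mathbb C\times\mathbb R^k$ such that:

* $|v|>1/2$;
* $\operatorname{Re}(\overline{a(x)}v)>0$ if $|a(x)|\ge3$;
* $(v,t_j)\in O_{z_j}$ whenever $a(x)\in\Delta_{z_j}$.

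This set is open and contains $(f,u,e_{z_1},\dots,e_{z_k})(Y)$. By Lemma 2.2(a) it contains a graph. The $\mathbb C$-coordinate of that graph is a phase for $a$, because a connected subset of $O_z$ projects into a single $N_i$. ∎

**Lemma 4.3.** *The spectrum $I^*$ of an ultrapower of $C[0,1]$ satisfies (M) and (F).*

*Proof.* A map $c:I^*\to\mathbb R^k$ is represented by a uniformly bounded family of maps $c_i:[0,1]\to\mathbb R^k$. For continuous $h$, the family $h\circ c_i$ represents $h\circ c$. Consequently, a closed set containing the ranges of all $c_i$ contains the range of $c$. Likewise, a neighbourhood of the range of $c$ contains the ranges of almost all $c_i$.

(F). Let $c:I^*\to B_{m,N}$ classify a covering. Embed $B_{m,N}$ in some $\mathbb R^k$ as a neighbourhood retract. Using the retraction, we can represent $c$ by maps $c_i$ into a fixed compact set $B'\subseteq B_{m,N}$. By path lifting, there are maps $b_i$ with $b_i(t)\in c_i(t)$ for all $t$. The pairs $(c_i,b_i)$ take values in the compact set $\{(S,v):S\in B',\,v\in S\}$. So $(b_i)$ represents a section.

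(M). We first show that for every $a\in C[0,1]$ there is a map $u:[0,1]\to\mathbb T$ with
$$u=a/|a|\text{ where }|a|\ge2,\qquad\operatorname{diam}u(J)\le8\operatorname{diam}a(J)\text{ for all closed intervals }J.\tag{2}$$
By extending $a$ to a larger interval, we may assume $|a|\ge2$ at the endpoints. Only finitely many components of $\{|a|<2\}$ meet $\{|a|\le1\}$. Call these the *gaps*. Outside the gaps put $u=a/|a|$.

The closure of a gap $(p,p')$ has $a$-image of diameter at least $1$. Choose $|\theta|\le\pi$ with $u(p')=e^{i\theta}u(p)$, and put
$$u(x)=u(p)\exp\big(i\theta\min\{1,\operatorname{diam}a([p,x])\}\big)\qquad(p\le x\le p').$$

If $J$ lies in the closure of a gap, then $\operatorname{diam}u(J)\le\pi\operatorname{diam}a(J)$. If $J$ misses the gaps, then $\operatorname{diam}u(J)\le\operatorname{diam}a(J)$. An interval with $\operatorname{diam}a(J)<1$ contains no whole gap, so it splits into at most two intervals of the first kind and one of the second. Since $2\pi+1<8$, the estimate in (2) follows in this case. It is trivial when $\operatorname{diam}a(J)\ge1$.

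Now let $a=(a_i)\in C(I^*)$. Choose $u_i$ as in (2), and let $u=(u_i)$. Then $|u|=1$, and $u=a/|a|$ where $|a|>2$. To see that $u$ is a phase, we show that it is constant on any continuum $K$ on which $a$ has a constant value $z$.

Suppose $u$ takes distinct values $v,w$ on $K$. Put $\eta=|v-w|/3$ and $\delta=\eta/20$. By (2), no component of $H_i=\{|a_i-z|\le\delta\}$ meets both of the sets
$$H_i\cap\{|u_i-v|\le\eta\},\qquad H_i\cap\{|u_i-w|\le\eta\}.$$
By (T1) and Tietze's theorem, there is a map $e_i:[0,1]\to[-1,1]$ that is $\pm1$-valued on $H_i$, equals $1$ on the first set, and equals $-1$ on the second.

The triples $(a_i,u_i,e_i)$ take values in the closed set of all $(\alpha,\beta,t)$ satisfying the following condition: if $|\alpha-z|<\delta$, then $t=\pm1$, with $t=1$ when $|\beta-v|<\eta$ and $t=-1$ when $|\beta-w|<\eta$. So $e=(e_i)$ maps $K$ onto $\{-1,1\}$, which is impossible. Lemma 4.1 now gives (M). ∎

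*Proof of Theorem B.* We use Bankston's result that being HI is an elementary property of $C(X)$ [Ba2].

(1)⇒(3). $X$ is HI by [Ba2]. By [EL, Lemma 2.5], $C(X)$ satisfies every $\forall\exists$-sentence that holds in $C(Y)$ for some nondegenerate continuum $Y$.

(3)⇒(2). A model of the $\forall\exists$-consequences of a theory embeds existentially in a model of that theory; see, for example, [Ib, Lemma 5.12]. So $C(X)$ embeds existentially in a model of $\operatorname{Th}(C[0,1])$, and hence in an ultrapower of $C[0,1]$. Apply Lemmas 4.3 and 4.2.

(2)⇒(1). Let $C(X)\subseteq C(Y)$ with $Y$ a continuum, and consider an existential formula with parameters in $C(X)$. Put the parameters in a separable elementary subalgebra $C(X_0)$ of $C(X)$. Then $X_0$ is a nondegenerate metrizable HI continuum, and it satisfies (M) and (F) by Lemma 4.2. By Theorem 3.1 and Lemma 2.2(b), $X_0$ is co-existentially closed. So the formula has the same value in $C(X)$, $C(X_0)$ and $C(Y)$.

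(4)⇒(3). The pseudo-arc satisfies (1) by [EGV], hence (3). Condition (3) is preserved by elementary equivalence.

(1)⇒(4). We have shown that every model of $\operatorname{Th}(C(\mathbb P))$ is an existentially closed model of $T_{\rm conn}$. By Robinson's test, $\operatorname{Th}(C(\mathbb P))$ is model complete. By [EGV, §3] it is then the model companion of $T_{\rm conn}$. Its models are therefore exactly the existentially closed models of $T_{\rm conn}$. ∎

## 5. Examples and K-theory

**Lemma 5.1.** *Let $X$ be a one-dimensional metrizable continuum with $\check H^1(K)=0$ for every proper subcontinuum $K$. Then $X$ satisfies (M).*

*Proof.* Let $q:X\to Z$ be monotone with $Z$ nondegenerate, and let $A\subseteq Z$ be closed. The fibres of $q$ are acyclic. By the Vietoris–Begle theorem, $q$ induces isomorphisms $\check H^1(Z)\cong\check H^1(X)$ and $\check H^1(A)\cong\check H^1(q^{-1}A)$.

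The restriction $\check H^1(X)\to\check H^1(q^{-1}A)$ is onto by (T2), so $\check H^1(Z)\to\check H^1(A)$ is onto. By Borsuk's homotopy extension theorem, every map $A\to\mathbb T$ extends to $Z$. Hence $\dim Z\le1$. ∎

### Proof of Corollary C

(a) A metrizable tree-like continuum is an inverse limit of finite trees. It satisfies (F) by Lemma 2.1(b). Its subcontinua are also inverse limits of trees, so it satisfies (M) by Lemma 5.1.

The universal pseudo-solenoid $S$ is an HI inverse limit of circles with $\check H^1(S)\cong\mathbb Q$; see [EL, §5]. Its proper subcontinua are inverse limits of arcs or points, so (M) holds. An $m$-sheeted covering of $S$ is pulled back along a projection $p:S\to\mathbb T$. By divisibility of $\check H^1(S)$, the map $p$ is homotopic to $g^{m!}$ for some $g:S\to\mathbb T$. Every $m$-sheeted covering of $\mathbb T$ becomes trivial when pulled back along $z\mapsto z^{m!}$. So (F) holds.

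In both cases Theorem B applies.

(b) Necessity is proved in [Ba2] and [EL]. Conversely, an HI plane continuum has empty interior. If it does not separate the plane, it is therefore tree-like [Bi2], and (a) applies.

(c) As observed in [EL, §4], monic polynomials have exact roots in every countably saturated model of $\operatorname{Th}(C(\mathbb P))$. By Theorem B, the spectrum of such a model is co-existentially closed.

(d) Let $f:\mathbb P\to X$ be onto, with $X$ nondegenerate and HI. Then $X$ is metrizable, and $f$ is confluent by (T3). Confluent images of tree-like continua are tree-like [Mc], so Theorem 3.1 applies to $X$.

Fix $\varepsilon>0$. Since $\mathbb P$ is arc-like, there is a map $b:\mathbb P\to[0,1]$ with $\operatorname{diam}f(b^{-1}(t))<\varepsilon$ for all $t$. The continuum $(f,b)(\mathbb P)$ contains no pair $(x,t),(x',t)$ with $d(x,x')\ge\varepsilon$. This property of compact sets is open in the Hausdorff metric, so the graph of some map $s:X\to\mathbb R$ has it. The fibres of $s$ have diameter less than $\varepsilon$.

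Thus $X$ is arc-like. By Bing's theorem [Bi1], a nondegenerate arc-like HI continuum is homeomorphic to $\mathbb P$. ∎

### Proof of Theorem A

By [EL], no other pairs occur, and it remains to realize $\mathbb Q^{(\kappa)}$ as $\check H^1(X)$. Uniformly close maps to $\mathbb T$ are homotopic. So for a nondegenerate continuum $X$, the cardinality of $\check H^1(X)$ is at most the density of $C(X)$, which equals the weight $w(X)$. This shows that the stated weight is least possible.

**The case $\kappa=0$.** Take $X=\mathbb P$.

**The case $\kappa=n$, with $1\le n<\infty$.** We use the classical crooked maps; see [BK]. For every $\delta>0$ there is a map $c:[0,1]\to[0,1]$ fixing $0$ and $1$ such that, for all $s<t$, there are $s\le u\le v\le t$ with $|c(u)-c(t)|<\delta$ and $|c(v)-c(s)|<\delta$.

Call two sets *$\delta$-nested* if one lies in the open $\delta$-neighbourhood of the other. If $I,J$ are intersecting closed intervals, then $c(I)$ and $c(J)$ are $\delta$-nested. Otherwise, choose $s\in I$ and $t\in J$ with $\operatorname{dist}(c(s),c(J))\ge\delta$ and $\operatorname{dist}(c(t),c(I))\ge\delta$, say with $s<t$. Then $u\notin I$, so $u\in J$. Hence $v\in J$, a contradiction.

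Let $R$ be a wedge of $n$ circles, parametrized by loops $e_1,\dots,e_n:[0,1]\to R$ at the vertex. Fix a surjective null-homotopic loop $\gamma:[0,\frac13]\to R$ at the vertex. Define a loop $\beta_{k,i}$ by
$$\beta_{k,i}(t)=\beta_{k,i}(1-t)=\gamma(t)\qquad(0\le t\le\tfrac13),$$
and by letting it traverse $e_i$ exactly $k!$ times on $[\frac13,\frac23]$.

We recursively define surjections $f_k:R_{k+1}\to R_k$ between copies of $R$, for $k\geq 1$. Choose $\varepsilon_k>0$ so that every composite $R_k\to R_j$ with $j\le k$ sends $\varepsilon_k$-close points to $1/k$-close points. Put
$$f_k\circ e_i=\beta_{k,i}\circ c_k,$$
where $c_k$ is crooked enough that $f_ke_i(I)$ and $f_ke_i(J)$ are $\varepsilon_k$-nested for all $i$ and all intersecting closed intervals $I,J$. Let $X=\varprojlim(R_k,f_k)$. This is a one-dimensional metrizable continuum.

*Claim. If $A,B\subseteq R_{k+1}$ are intersecting subcontinua, then $f_k(A)$ and $f_k(B)$ are $\varepsilon_k$-nested.*

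Let $p$ be the first time at which $c_k=1/3$, and $p'$ the last time at which $c_k=2/3$. Call the arcs $e_i[0,p]$ and $e_i[p',1]$ *legs*. A segment of a leg starting at the vertex has image $\gamma[0,h]$, where its *height* $h$ is the maximum of $c_k$, respectively $1-c_k$, on the segment. As the segment grows, its height increases continuously from $0$ to $1/3$.

Each leg maps onto $R$, so we may assume that neither $A$ nor $B$ contains a leg. If such a continuum contains the vertex, it is a union of initial segments of legs. Its image is then $\gamma[0,h]$, where $h$ is the largest of their heights. There are three cases.

* If both contain the vertex, their images are nested.
* If neither does, they are intersecting intervals in one circle, and the choice of $c_k$ applies.
* If, say, only $A$ does, then $B$ is an interval in one circle and meets one of the segments forming $A$. Lengthen that segment within its leg until its image is $f_k(A)$. Then apply the choice of $c_k$ to this segment and $B$.

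This proves the claim.

*$X$ is HI.* Let $A,B\subseteq X$ be intersecting subcontinua, with projections $A_k,B_k$. After interchanging them if necessary, $A_k$ lies in the $\varepsilon_k$-neighbourhood of $B_k$ for infinitely many $k$. By the choice of $\varepsilon_k$, we get $A_j\subseteq B_j$ for every $j$. Hence $A\subseteq B$.

*$X$ satisfies (M).* If $K\subseteq X$ is a proper subcontinuum, then $K_k\ne R_k$ for large $k$. For such $k$, the continuum $K_{k+1}$ contains none of the circles, so it is a tree or a point. Thus $\check H^1(K)=0$, and Lemma 5.1 applies.

*$X$ satisfies (F).* On fundamental groups, $f_k$ sends $[e_i]$ to $[e_i]^{k!}$. An $m$-sheeted covering of $X$ is pulled back from some $R_k$ with $k\ge m$. Its pullback to $R_{k+1}$ has trivial monodromy, since $g^{k!}=1$ for every permutation $g$ of $m$ letters.

By Theorem B, $X$ is co-existentially closed. By continuity of Čech cohomology,
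$$\check H^1(X)=\varinjlim\big(\mathbb Z^n\xrightarrow{1!}\mathbb Z^n\xrightarrow{2!}\mathbb Z^n\xrightarrow{3!}\cdots\big)\cong\mathbb Q^n.$$

**The case of infinite $\kappa$.** By [EL], there is a co-existentially closed $Y$ with $\kappa$ maps to $\mathbb T$ whose classes are linearly independent. Put these maps in an elementary subalgebra $C(X)$ of $C(Y)$ of density at most $\kappa$. Then $X$ is co-existentially closed. The classes are independent in $\check H^1(X)$, since any relation would pull back to $Y$. Therefore
$$\kappa\le\operatorname{rank}\check H^1(X)\le w(X)\le\kappa,$$
and $\check H^1(X)\cong\mathbb Q^{(\kappa)}$. ∎

## 6. Proof of Proposition D

We preserve a rational cohomology class by transfer maps, in the spirit of [BDKK]. Call a surjection $p:Y'\to Y$ of metrizable compacta *split* if the natural map of sheaves $\mathbb Q_Y\to p_*\mathbb Q_{Y'}$ has a left inverse. A section of $p_*\mathbb Q_{Y'}$ over an open set $V$ is a locally constant function $\varphi:p^{-1}(V)\to\mathbb Q$. The following three kinds of maps are split.

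**(i)** A finite covering. Average $\varphi$ over the fibres.

**(ii)** The projection of $\{(y,u)\in Y\times\mathbb T:g(y)=|g(y)|u\}$ to $Y$, for $g\in C(Y)$. This map is monotone, so $\varphi$ descends to $V$.

**(iii)** The projection of $\{(y,t)\in Y\times\mathbb R:t^3-3t=g(y)\}$ to $Y$, for real $g\in C(Y)$. Send $\varphi$ to the function
$$y\longmapsto\sum_{t^3-3t=g(y)}\operatorname{sgn}(t^2-1)\,\varphi(y,t).$$
Under a small change of $y$, a simple root persists with the same weight. A double root has weight $0$, and it disappears, persists, or splits into two roots of opposite weights. So this function is locally constant. The weights in each fibre sum to $1$, so we have a left inverse.

Build an inverse sequence $S^2=Y_0\leftarrow Y_1\leftarrow\cdots$ from maps of these kinds. Use the usual bookkeeping, together with Lemma 2.1(c), to arrange the following for each $k$. Every finite covering of $Y_k$ is pulled back and used in (i) at a later stage. Every member of a countable dense subset of $C(Y_k)$, respectively $C(Y_k,\mathbb R)$, is pulled back and used in (ii), respectively (iii), at a later stage. Let $Y$ be the limit.

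By (i) and Lemma 2.1(b), every finite covering of $Y$ has a section, so $Y$ satisfies (F).

By (ii), a dense set of $g\in C(Y)$ can be written as $|g|u$ with $|u|=1$. Such a $g$ is the limit of the nowhere-zero functions $(|g|+\delta)u$ as $\delta\downarrow0$. Hence $\dim Y\le1$.

Every subcontinuum of $Y$ is HI. Indeed, suppose $A,B\subseteq Y$ are intersecting continua that are not nested. Choose positive constants $\alpha,\beta$ so that $g=\alpha\, d(\cdot,A)-\beta\, d(\cdot,B)$ takes the value $-3$ somewhere on $A$ and $3$ somewhere on $B$. By (iii), there is a real $t\in C(Y)$ with $\|t^3-3t-g\|<1$. On $A$ we have $g\le0$, so $t$ omits the value $-1$, and $t<-2$ where $g=-3$. Thus $t<-1$ on $A$. Similarly $t>1$ on $B$, a contradiction.

Let $a:Y\to S^2$ and $a_k:Y_k\to S^2$ be the projections. Then $a_*\mathbb Q_Y=\varinjlim(a_k)_*\mathbb Q_{Y_k}$, since the stalks are the locally constant functions on the fibres. Composing the left inverses gives compatible maps $(a_k)_*\mathbb Q_{Y_k}\to\mathbb Q_{S^2}$. So $\mathbb Q_{S^2}$ is a direct summand of $a_*\mathbb Q_Y$.

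Write $a=\ell\circ q$, where $q:Y\to Z$ is monotone and $\ell$ has zero-dimensional fibres. Then $q_*\mathbb Q_Y=\mathbb Q_Z$, and the higher direct images of $\mathbb Q_Z$ under $\ell$ vanish. The Leray spectral sequence gives
$$H^2(Z;\mathbb Q)\cong H^2(S^2;a_*\mathbb Q_Y)\ne0.$$
Hence $\dim Z\ge2$, and so some component $Z_0$ of $Z$ has dimension at least $2$.

The continuum $X=q^{-1}(Z_0)$ is metrizable, one-dimensional and HI. It satisfies (F) by Lemma 2.1(a), and it fails (M). By Theorem B it is not co-existentially closed. ∎

For this $X$, condition (F) gives a root of every monic polynomial without repeated roots. By [LM, Theorem 3.1], all monic polynomials over $C(X)$ then have approximate roots. So hereditary indecomposability, dimension one and approximate algebraic closedness together do not imply co-existential closedness.
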